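\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\def\CP{{\mathcal P}}
\def\ep{{\epsilon}}

\title{Local resilience of Hamiltonicity by counting rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sudakov and Vu proved that for $p>\log^4 n/n$ the local resilience of $G(n,p)$
with respect to Hamiltonicity is $(1/2+o(1))np$. We give a short proof of this
theorem, valid in the larger range $p\gg\log n/n$ first reached by Lee and
Sudakov. The main observation is that P\'osa's rotation process has at most
$n^{5r}$ ways of getting stuck with $r$ endpoints. The only result used without
proof is Chernoff's inequality.
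\end{abstract}

\section{Local resilience}

Suppose that an adversary may delete edges of a Hamiltonian graph, but only a
limited number at each vertex.

\vskip2mm
\centerline{\it How large must this number be before every Hamilton cycle can be destroyed?}
\vskip2mm

\noindent Sudakov and Vu \cite{SV} began the systematic study of such questions,
using the following parameter.

\begin{defn}
Let $G$ be a graph with an increasing property $\CP$. Its local resilience with
respect to $\CP$ is the least maximum degree of a subgraph $H\subseteq G$ for
which $G-H$ fails to have $\CP$.
\end{defn}

\noindent For the complete graph the question is settled by Dirac's theorem
\cite{Di}: the adversary needs about half of the edges at a vertex. This note
gives a simple explanation of why the answer is the same for a random graph.

\section{Hamiltonicity of random graphs}

Let $G(n,p)$ be the graph on $[n]=\{1,\dots,n\}$ whose edges appear independently
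with probability $p$. An event holds {\em almost surely} (a.s.) if its
probability is $1-o(1)$ as $n\to\infty$. We prove the following.

\begin{theorem}\label{main}
If $p\gg \log n/n$, then a.s.\ the local resilience of $G(n,p)$ with respect to
Hamiltonicity is $(1/2+o(1))np$.
\end{theorem}

\subsection{Earlier proofs}

For $p>\log^4 n/n$, this is the theorem of Sudakov and Vu \cite{SV}, who also
posed the problem of extending it to $p\gg\log n/n$. After partial results of
Frieze and Krivelevich \cite{FK} and of Ben-Shimon, Krivelevich and Sudakov
\cite{BKS}, the extension was proved by Lee and Sudakov \cite{LS}. Montgomery
\cite{Mo} and Nenadov, Steger and Truji\'c \cite{NST} later obtained hitting time
versions. Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov
\cite{DKL} proved a general pseudo-random version using sparse regularity.

The simplest earlier proof that we know is the one in \cite{LS}. Like that of
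\cite{SV}, it uses the rotations of P\'osa \cite{Po}, and its main difficulty is
to obtain more than $n/2$ endpoints. For this, Lee and Sudakov establish
connectivity and expansion at two scales, and grow a set of endpoints over
$O(\log n/\log\log n)$ rounds. They then cut the path into intervals and count
edges according to the direction in which each unbroken interval is traversed.
Finally, they transfer the conclusion to a sparse subgraph.

\subsection{The counting approach}

Our proof needs none of these estimates on expansion, connectivity, rounds or
intervals. Suppose that rotations have produced $r<n/2$ endpoints. At each
endpoint, at least half of the possible edges would produce a new one. Call the
graph of these possible edges the {\em exit graph}. We show that there are at most
$n^{5r}$ exit graphs with $r$ endpoints, however many rotations were needed to
reach them. On the other hand, the probability that the adversary can remove all
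edges of a given exit graph from $G(n,p)$ is $e^{-\Omega(rnp)}$. So the process
never gets stuck before $n/2$, and one union bound proves this for all $r$ at
once. The same count provides the sparse subgraph, and the same probability
estimate closes the cycle.

The count, and its use in place of the analysis described above, is the
contribution of this note. The other ingredients are borrowed. The claim inside
Lemma \ref{count} is the observation behind P\'osa's lemma \cite{Po}. The closing
step, a union bound over sparse subgraphs and their boosters, is from \cite{LS},
which builds on \cite{BKS}. Rotating a Hamilton path that contains artificial
edges is a known device (see, e.g., \cite{AF}). Two earlier arguments are related
to our count. Montgomery \cite{Mo} studies the pairs that give a prescribed
endpoint after one further rotation, with a union bound over sets of endpoints.
Zhang, Chen and Liu \cite{ZCL} use encodings of rotation sequences in random
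hypergraphs, together with endpoint growth and a division into blocks. The
pattern of counting obstructions and then sampling edges is familiar from
Karger's work on cuts \cite{Ka}.

\vspace{0.3cm}
\noindent{\bf Notation.}\, All graphs have vertex set $[n]$, with $n$ large, and
are identified with their edge sets. We write $e(G)$, $d_G(v)$ and $\Delta(G)$
for the number of edges, the degree of $v$ and the maximum degree. A vertex is
{\em heavy} in a graph if its degree there is at least $(n-1)/2$. Logarithms are
natural, and $f\gg g$ stands for $g=o(f)$.

\section{Hamilton cycles}

Theorem \ref{main} follows from the next statement, since $\ep$ is arbitrary.

\begin{theorem}\label{precise}
For every $0<\ep<1/2$ there is a constant $C$ such that, for $p\ge C\log n/n$,
the graph $G=G(n,p)$ a.s.\ satisfies both of the following.

\noindent $(i)$\, $G-H$ is Hamiltonian for every $H\subseteq G$ with
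$\Delta(H)\le(1/2-\ep)np$.

\noindent $(ii)$\, $G-H$ is not Hamiltonian for some $H\subseteq G$ with
$\Delta(H)\le(1/2+\ep)np$.
\end{theorem}

We begin with two deterministic lemmas.

\subsection{Rotations}

By a {\em path} we mean any ordering $Q=(v_1,\dots,v_n)$ of $[n]$, viewed as a
Hamilton path of the complete graph $K_n$. For $1\le k\le n-2$, the
{\em rotation} of $Q$ with {\em pivot} $v_k$ is the path
$$(v_1,\dots,v_k,v_n,v_{n-1},\dots,v_{k+1}).$$
It is obtained by reversing the final segment that starts at $v_{k+1}$, and it
exchanges the edge $v_kv_{k+1}$ for $v_kv_n$.

A {\em rotation list} is a sequence of paths $Q_1,\dots,Q_r$ with distinct last
vertices $u_1,\dots,u_r$, in which each path after the first is a rotation of an
earlier one. Put $R=\{u_1,\dots,u_r\}$. All paths in the list have the same first
vertex, which is not in $R$.

\begin{defn}
If $1\le r\le (n-1)/2$, the exit graph of the list consists of all pairs $u_jx$,
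$1\le j\le r$, such that $x$ is the predecessor on $Q_j$ of a vertex outside
$R$. We call it an $r$-exit graph.
\end{defn}

\begin{lemma}\label{count}
Every $r$-exit graph has at least $r$ heavy vertices, and there are at most
$n^{5r}$ different $r$-exit graphs.
\end{lemma}

\noindent{\bf Proof.}\, Exactly $n-1-r\ge(n-1)/2$ vertices outside $R$ have a
predecessor on $Q_j$, so each $u_j$ is heavy.

Let $W$ consist of $R$ and the neighbors of $R$ along $Q_1$, so that $|W|\le 3r$.
We claim that every edge of $Q_j$ which meets $R$ lies inside $W$. This is true
for $j=1$. Suppose that $Q_j$ is the rotation of $Q_i$, $i<j$, with pivot $x$.
Then $xu_j$ is an edge of $Q_i$, so $x\in W$ by induction. The only edge of $Q_j$
not in $Q_i$ is $xu_i$, which lies inside $W$. This proves the claim.

Let $Q_j^*$ be the sequence left after erasing from $Q_j$ all vertices outside
$W$. By the claim, the vertices of $R$ have the same predecessors on $Q_j^*$ as
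on $Q_j$. These predecessors and $u_j$ itself are precisely the vertices $x$ that
the definition excludes for the index $j$. Hence $Q_1^*,\dots,Q_r^*$ determine
the exit graph.

There are at most $n^{3r}$ choices for $Q_1^*$, a sequence of at most $3r$
distinct vertices. If $Q_j$ is a rotation of $Q_i$, then $Q_j^*$ comes from
$Q_i^*$ by reversing the final segment that starts at $u_j$. So each later
sequence is specified by a pair $(i,u_j)$, for which there are at most $n^2$
choices. The total is at most $n^{5r}$. \hfill$\Box$

\vspace{0.25cm}
For a graph $F$, let $m(F)$ be the largest number of edges that $F$ shares with a
Hamilton cycle of $K_n$. Thus $F$ is Hamiltonian exactly when $m(F)=n$. No path
has more than $m(F)$ edges in $F$, and we call a path {\em optimal} if it has
exactly this many. The two ends of an optimal path form a {\em booster} of $F$.
Let $B(F)$ be the graph of all boosters.

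\begin{fact}\label{boost}
If $F\subseteq F'$ and $m(F)=m(F')$, then $F'$ has no edge in $B(F)$. In
particular, $F$ and $B(F)$ are edge-disjoint.
\end{fact}

\noindent Indeed, such an edge would close an optimal path into a cycle with at
least $m(F)+1$ edges in $F'$.

\begin{lemma}\label{many}
If $F$ is not Hamiltonian and shares an edge with every exit graph, then $B(F)$
has at least $n/2$ heavy vertices.
\end{lemma}

\noindent{\bf Proof.}\, An optimal path exists: take a Hamilton cycle of $K_n$
with $m(F)<n$ edges in $F$, and remove an edge which is not in $F$.

Let $a$ be an end of any optimal path $Q_1$, ordered so that $a$ comes first.
Extend $Q_1$ to a longest possible rotation list $Q_1,\dots,Q_r$ of optimal
paths. If $r\le(n-1)/2$, then $F$ contains an edge $u_jx$ of its exit graph,
where the successor of $x$ on $Q_j$ is some $y\notin R$. Rotating $Q_j$ with pivot
$x$ removes one edge and inserts an edge of $F$, so the new path is optimal. It
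ends at $y$ and can be appended to the list, a contradiction.

Hence $r\ge n/2$, and $a$ has at least $n/2$ neighbors in $B(F)$. Each of these
neighbors is also an end of an optimal path, so by the same argument it is heavy.
\hfill$\Box$

\subsection{Random graphs}

Fix $0<\ep<1/2$. Choose $0<\delta<1$ with $\delta\log(e/\delta)\le\ep^2/100$, and
put $C=25/(\ep\delta)$. Let $G=G(n,p)$ with $p\ge C\log n/n$, and note that
$\ep^2np\ge240\log n$.

We use Chernoff's inequality in the following form \cite[Theorem 2.3]{Mc}. If $X$
is a sum of independent $[0,1]$-valued random variables, $\mu=\mathbb{E}[X]$ and
$t>0$, then
$$\mathbb{P}[X\le\mu-t]\le e^{-t^2/(2\mu)},\qquad
\mathbb{P}[X\ge\mu+t]\le e^{-t^2/(2\mu+2t/3)}.$$

Let $T$ be a graph and $L$ its set of heavy vertices. We say that $T$ is
{\em poor} if
$$\sum_{v\in L}d_{T\cap G}(v)<\frac{1-\ep}{2}\,|L|\,np.$$

\begin{lemma}\label{poor}
Let $T$ be a fixed graph with at least $r>0$ heavy vertices.

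\noindent $(i)$\, $T$ is poor with probability at most $e^{-\ep^2rnp/40}$.

\noindent $(ii)$\, If $T$ is not poor and $\Delta(H)\le(1/2-\ep)np$, then $G-H$
contains at least $\ep rnp/4$ edges of $T$.
\end{lemma}

\noindent{\bf Proof.}\, (i) Let $X=\frac12\sum_{v\in L}d_{T\cap G}(v)$. The edges
of $T$ contribute independently to $X$, each at most $1$, and the mean satisfies
$\mu\ge|L|(n-1)p/4$. If $T$ is poor then $X\le(1-\ep/2)\mu$, which has
probability at most $e^{-\ep^2\mu/8}\le e^{-\ep^2rnp/40}$.

(ii) Deleting $H$ lowers the sum by at most $(1/2-\ep)|L|np$. What remains is at
least $\ep|L|np/2$, and each edge is counted at most twice. \hfill$\Box$

\begin{lemma}\label{typical}
Almost surely,

\noindent $(i)$\, $e(G)\le n^2p$;

\noindent $(ii)$\, no exit graph is poor;

\noindent $(iii)$\, if $F\subseteq G$ has at most $\delta n^2p$ edges and $B(F)$
has at least $n/2$ heavy vertices, then $B(F)$ is not poor.
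\end{lemma}

\noindent{\bf Proof.}\, (i) This is immediate from Chernoff's inequality.

(ii) Exit graphs are defined without reference to $G$. By Lemmas \ref{count} and
\ref{poor}(i), the probability that one of them is poor is at most
$$\sum_{r\ge1}n^{5r}e^{-\ep^2rnp/40}\le\sum_{r\ge1}n^{-r}=o(1).$$

(iii) Fix a graph $F$ such that $B(F)$ has at least $n/2$ heavy vertices. Since
$F$ and $B(F)$ are edge-disjoint, the events that $F\subseteq G$ and that $B(F)$
is poor are independent. Both occur with probability at most
$p^{e(F)}e^{-\ep^2n^2p/80}$. Moreover,
$$\sum_{e(F)\le\delta n^2p}p^{e(F)}
\le\delta^{-\delta n^2p}\sum_{F\subseteq K_n}(\delta p)^{e(F)}
=\delta^{-\delta n^2p}(1+\delta p)^{\binom n2}
\le(e/\delta)^{\delta n^2p}.$$
The last quantity is at most $e^{\ep^2n^2p/100}$, so (iii) fails with probability
at most $e^{-\ep^2n^2p/400}=o(1)$. \hfill$\Box$

\vspace{0.25cm}
\noindent{\bf Proof of Theorem \ref{precise}.}\, (i) Fix a graph $G$ with the
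properties in Lemma \ref{typical}. Let $\Delta(H)\le(1/2-\ep)np$, and suppose that
$G'=G-H$ is not Hamiltonian. By Lemma \ref{poor}(ii), every $r$-exit graph
contains at least $\ep rnp/4$ of the at most $n^2p$ edges of $G'$.

Choose $k=\lceil24\ep^{-1}n\log n\rceil$ edges of $G'$ uniformly and
independently. They all miss a given $r$-exit graph with probability at most
$e^{-\ep rk/(4n)}\le n^{-6r}$. As $\sum_{r\ge1}n^{5r}n^{-6r}<1$, some choice of
these edges meets every exit graph. Add to them $m(G')$ edges of $G'$ that lie on
a common Hamilton cycle of $K_n$. The resulting graph $F\subseteq G'$ satisfies
$$m(F)=m(G')<n\qquad\mbox{and}\qquad
e(F)\le k+n\le25\ep^{-1}n\log n\le\delta n^2p.$$
By Lemma \ref{many}, $B(F)$ has at least $n/2$ heavy vertices, so by Lemma
\ref{typical}(iii) it is not poor. Lemma \ref{poor}(ii) now gives an edge of $G'$
in $B(F)$. This contradicts Fact \ref{boost}.

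\vspace{0.15cm}
\noindent (ii) As in \cite{SV}, let $H$ consist of the edges of $G$ inside a fixed
set of $\lfloor n/2\rfloor+1$ vertices. Each degree in $H$ is binomial with mean
at most $np/2$, so it exceeds $(1/2+\ep)np$ with probability at most
$e^{-\ep^2np/2}\le n^{-2}$. Thus a.s.\ $\Delta(H)\le(1/2+\ep)np$. The graph $G-H$
has an independent set of more than $n/2$ vertices, and so it has no Hamilton
cycle. \hfill$\Box$

\section{Concluding remarks}

\subsection{Two consequences}

For even $n$ a Hamilton cycle contains a perfect matching, while the graph $G-H$
constructed in part (ii) has none. So for $p\gg\log n/n$ we also recover the
asymptotic value $(1/2+o(1))np$, found in \cite{SV}, of the local resilience with
respect to perfect matchings.

For $C$ large, a.s.\ $\Delta(G(n,p))\le(1+\ep/2)np$. Applying Theorem
\ref{precise} with $\ep/2$ therefore gives the formulation in \cite{LS}: a.s.\
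every spanning subgraph of $G(n,p)$ with minimum degree at least $(1/2+\ep)np$ is
Hamiltonian.

\subsection{A question}

Lemma \ref{typical} relies on the independence of the edges. For this reason our
argument does not give the companion result of \cite{SV} for
$(n,D,\lambda)$-graphs, that is, $D$-regular graphs on $n$ vertices whose
non-trivial eigenvalues are at most $\lambda$ in absolute value. That result
assumes $D/\lambda>\log^2n$, and by \cite{DKL} a large constant ratio is enough.

\begin{problem}
Is there a comparably short proof that the local resilience of an
$(n,D,\lambda)$-graph with respect to Hamiltonicity is at least $(1/2-o(1))D$
when $D\gg\lambda$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AF} M. Anastos and A. Frieze, Hamilton cycles in random graphs with
minimum degree at least 3: an improved analysis, arXiv:1906.01433.

\bibitem{BKS} S. Ben-Shimon, M. Krivelevich and B. Sudakov, On the resilience of
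Hamiltonicity and optimal packing of Hamilton cycles in random graphs,
{\em SIAM J. Discrete Math.} 25 (2011), 1176--1193.

\bibitem{Di} G. A. Dirac, Some theorems on abstract graphs,
{\em Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{DKL} N. Dragani\'c, J. Kim, H. Lee, D. Munh\'a Correia,
M. Pavez-Sign\'e and B. Sudakov, Hamilton cycles in pseudorandom graphs:
resilience and approximate decompositions, arXiv:2507.22807.

\bibitem{FK} A. Frieze and M. Krivelevich, On two Hamilton cycle problems in
random graphs, {\em Israel J. Math.} 166 (2008), 221--234.

\bibitem{Ka} D. R. Karger, Random sampling in cut, flow, and network design
problems, {\em Math. Oper. Res.} 24 (1999), 383--413.

\bibitem{LS} C. Lee and B. Sudakov, Dirac's theorem for random graphs,
{\em Random Structures Algorithms} 41 (2012), 293--305.

\bibitem{Mc} C. McDiarmid, Concentration, in: {\em Probabilistic Methods for
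Algorithmic Discrete Mathematics}, Springer, 1998, 195--248.

\bibitem{Mo} R. Montgomery, Hamiltonicity in random graphs is born resilient,
arXiv:1710.00505.

\bibitem{NST} R. Nenadov, A. Steger and M. Truji\'c, Resilience of perfect
matchings and Hamiltonicity in random graph processes, arXiv:1710.00799.

\bibitem{Po} L. P\'osa, Hamiltonian circuits in random graphs,
{\em Discrete Math.} 14 (1976), 359--364.

\bibitem{SV} B. Sudakov and V. H. Vu, Local resilience of graphs,
{\em Random Structures Algorithms} 33 (2008), 409--433.

\bibitem{ZCL} L. Zhang, A. Chen and Q. Liu, P\'osa-type resilience for Hamilton
Berge cycles in random hypergraphs, arXiv:2611.08525.

\end{thebibliography}

\end{document}
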